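# Generic identifiability of linear dynamic networks is undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** If every node of a linear dynamic network is measured, or every node is excited, generic identifiability is characterised by disjoint paths and can be tested in polynomial time. A central open problem is to find such a characterisation when both excitation and measurement are partial. We prove that no effective characterisation exists. Generic identifiability is undecidable, even for networks with a single feedback loop, and the minimum number of excitations for a given set of sensors is not computable. The main tool is a universality theorem: up to changes of coordinates and an identity factor, every integer polynomial map is the map from the modules of some network to its input–output data. This theorem also gives hardness results for other standard notions of identifiability.

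## 1. Introduction

### 1.1 The problem

A *network* $\mathcal N=(V,E,B,C)$ is a simple directed graph with a set $B$ of excited nodes and a set $C$ of measured nodes. A *model* over a field is a $V\times V$ matrix $G$ such that $I-G$ is invertible and $G_{qp}=0$ unless $p\to q$ is an edge. The entries on the edges are the *modules*, and all of them are unknown. The node signals satisfy $w=Gw+r$, so an experiment determines

$$M(G)=\big((I-G)^{-1}\big)_{C,B}.$$

No information from noise is used. A *competitor* of $G$ is a model $G'\ne G$ with $M(G')=M(G)$.

We adopt the assumptions on modules of Cheng, Shi and Van den Hof [1]. Modules are proper, stable, real rational functions of unrestricted order, and the network is stable and has no algebraic loops. Formally, let $\mathcal A\subset\mathbb R(z)$ be the ring of functions with no pole in $\{|z|\ge1\}\cup\{\infty\}$. Fix a set $E_0\subseteq E$ meeting every directed cycle, for example $E_0=E$. A model is *admissible* if $G$ and $(I-G)^{-1}$ have entries in $\mathcal A$ and the modules on $E_0$ are strictly proper. It is *identifiable* if it has no admissible competitor.

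We define genericity following Hendrickx, Gevers and Bazanella [2]. An *order pattern* assigns to each edge integers $0\le k_e\le d_e$, with $d_e\ge1$, and with $k_e<d_e$ on $E_0$. It parametrises $G_e$ as a polynomial of degree at most $k_e$ divided by a monic polynomial of degree $d_e$. The network is *generically identifiable* if, for every order pattern, the coefficient vectors of admissible non-identifiable models have Lebesgue measure zero. For $E_0=E$, the condition $d_e\ge1$ is automatic.

### 1.2 Previous results

For $B=V$, generic identifiability is equivalent to a disjoint-path condition [2]. For $C=V$, the dual condition is recast in [1] in terms of pseudotrees and used to allocate excitations. For $B=V$, identifiability of *all* models with nonzero modules can also be tested in polynomial time [3].

Much less is known when both sets are partial.

- Bazanella, Gevers and Hendrickx [4] showed that $B\cup C=V$ is necessary, and treated trees and loops.
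- Further necessary conditions, conditions for acyclic networks, and conditions for single modules appear in [5, 6, 7].
- Legat and Hendrickx [8] gave a rank test for *local* identifiability at one frequency. They also characterised a class of separable networks with some known modules [9].
- Hansson [10] recently showed that generic local identifiability does not imply generic identifiability, using a network with exactly two solutions.

A general graph-theoretic characterisation is posed as the main open question in [8]. The conclusion of [1] asks how to place excitations when measurement is partial. I know of no earlier hardness result for either problem.

### 1.3 New results

**Theorem 1.** There is an algorithm that converts an integer polynomial $D$ into a network $\mathcal N_D$, with $V=B\sqcup C$ and exactly one directed cycle, such that for every $E_0$ meeting this cycle,

$$\mathcal N_D\text{ is generically identifiable}\iff D\text{ has no integer zero}.$$

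By the Davis–Putnam–Robinson–Matiyasevich theorem [11], generic identifiability is therefore undecidable. Moreover, the generically identifiable networks are not recursively enumerable. So no system of finite, mechanically checkable certificates, such as paths or coverings, can characterise them.

**Corollary 2.** Given a graph and its measured nodes, the least number of excited nodes that achieves generic identifiability is not computable.

Theorem 1 relies on competitors being rational and of unbounded order, as in [1, 2]. If the orders of both the model and its competitors are bounded, the question is semialgebraic and hence decidable. The next theorem covers other common definitions.

**Theorem 3.** The following hold for acyclic networks with $V=B\sqcup C$ and $E_0=\varnothing$.

**(a)** Deciding whether $M$ is injective on the admissible models with all modules nonzero (the notion in [3, 5]) is complete for the universal theory of the reals. In particular, it is coNP-hard.

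**(b)** If order patterns may have $d_e=0$, generic identifiability is coNP-hard. The same holds if all modules are real constants.

**(c)** For modules in $\mathbb C$ (the single-frequency setting of [8]), generic local identifiability is polynomial-time equivalent to Edmonds' problem. This is the problem of deciding whether a square matrix of affine forms, with coefficients $0,\pm1$, has a nonzero determinant.

**(d)** From a graph $\Gamma$ one can construct in polynomial time a network such that, for almost every complex model, exactly $|\operatorname{Aut}\Gamma|$ models have the same data. So, even for locally identifiable networks, single-frequency generic identifiability is at least as hard as deciding whether a graph has no nontrivial automorphism.

With rational modules of positive order, even counting equations does not give a necessary condition.

**Proposition 4.** There is an acyclic, generically identifiable network with more unknown modules than nonzero entries of $M$.

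All these results rest on the universality theorem of Section 2. Section 3 proves the facts we need about rational functions, and Sections 4 and 5 combine the two.

## 2. Universality

**Theorem 5.** Let $f=(f_1,\dots,f_m)$ with $f_j\in\mathbb Z[t,x_1,\dots,x_n]$. One can construct a network $\mathcal N(f)$ with $V=B\sqcup C$, a set $U\subseteq E$, and an enumeration $g_1,\dots,g_{n+r}$ of the modules outside $U$, with the following properties. Put $\Lambda=\mathbb Z[G_e^{\pm1}:e\in U]$.

1. There are units $\mu_i$ of $\Lambda$ and polynomials $Q_j$ over $\Lambda$ defining coordinates
$$x_i=\mu_i g_i\quad(i\le n),\qquad h_j=\mu_{n+j}g_{n+j}+Q_j(g_1,\dots,g_{n+j-1})\quad(j\le r).$$
2. There is exactly one directed cycle. It has length two and carries $g_{n+1},g_{n+2}$. Also $Q_1=Q_2=0$. We put $t=g_{n+1}g_{n+2}$.
3. Let $G,G'$ be models over a field, with $G_e\ne0$ for all $e\in U$. Then
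$$M(G)=M(G')\iff G|_U=G'|_U,\quad h=h',\quad f(t,x)=f(t,x').$$

If $f$ does not involve $t$, property 2 can be replaced by the following: the network is acyclic, and at most $|E|-n+m$ entries of $M$ are not identically zero.

For bounded degree and coefficients written in unary, the construction takes polynomial time.

The coordinates in property 1 are triangular. So, once the modules on $U$ are fixed as units of a commutative ring $R$, the map $g\mapsto(x,h)$ is a bijection of $R^{n+r}$ with polynomial inverse.

The proof repeatedly hides a quantity by adding a fresh variable to it. This device is familiar from stable equivalence of polynomial maps [12] and from randomized encodings [13]. The difficulty here is that a network offers no prescribed constants and no repeated parameters.

### Conventions

We first build a weighted acyclic graph $H$. Let $A$ be its weight matrix and $T=(I-A)^{-1}$. Write $[p\to q]=T_{qp}$ for the sum of the weights of all paths from $p$ to $q$.

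The graph has two special nodes $\nu_1,\nu_2$, with no path between them. There are also two parameters $\ell_1,\ell_2$, and $t=\ell_1\ell_2$. Let $L$ be the matrix whose only nonzero entries are $L_{\nu_1\nu_2}=\ell_1$ and $L_{\nu_2\nu_1}=\ell_2$.

A *reading* is an entry of $(I-L)T$. The reading at $(q,p)$ is $[p\to q]$, except that for $q=\nu_i$ it is

$$[p\to\nu_i]-\ell_i\,[p\to\nu_{3-i}].$$

We will *select* certain readings, and Step 5 will produce a network that reveals exactly those.

There are four kinds of edges:

- $n$ *main edges*, with weights $x_1,\dots,x_n$;
- *wires*, which have weight $1$ until Step 4;
- *calibration edges*, with invertible indeterminate weights;
- *auxiliary edges*, with indeterminate weights.

Each auxiliary edge receives a *record*. This is its weight times a monomial in calibration weights, plus a polynomial in previously introduced weights and parameters. The parameters $\ell_1,\ell_2$ are the first two records.

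A quantity is *known* if it lies in the ring generated by the records, the calibration weights and the inverses of the calibration weights. We write $P\equiv P'$ if $P-P'$ is known. This relation is preserved by addition and by multiplication by known quantities.

### Step 1: monomials

Start with isolated nodes $\nu_1,\nu_2$, disjoint main edges $p_i\to q_i$, and a separate wire $s_*\to s_0$.

Regard $f$ as a polynomial map in $x$ over $\mathbb Z[t]$. Consider each monomial $\xi=x_{i_1}\cdots x_{i_d}$, including $1$, that divides a monomial occurring in $f$. For each such $\xi$, add a path

$$s_0\to u_0\to u_1\to\dots\to u_d$$

with new nodes $u_j$. Its first edge is a calibration edge of weight $c_0$. The others are auxiliary, with weights $w_1,\dots,w_d$.

For each $j=1,\dots,d$, add new nodes $\alpha,\beta$ and four calibration edges

$$\alpha\to p_{i_j},\qquad q_{i_j}\to\beta,\qquad \alpha\to u_{j-1},\qquad u_j\to\beta,$$

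with new weights $c_1,\dots,c_4$. There are exactly two paths from $\alpha$ to $\beta$. Select the reading

$$[\alpha\to\beta]=c_1c_2\,x_{i_j}+c_3c_4\,w_j \tag{1}$$

and make it the record of $w_j$. Each calibration edge is the only path between its endpoints, so its weight is a reading. Select these readings too.

The *multipliers* are the calibration weights, their inverses, the readings (1), and $\ell_1,\ell_2,1$. Let $\mathcal K$ be the ring they generate.

By (1), $w_j$ is a unit of $\mathcal K$ times $x_{i_j}$, plus an element of $\mathcal K$. Therefore

$$[s_*\to u_d]=c_0w_1\cdots w_d$$

is a unit of $\mathcal K$ times $\xi$, plus a $\mathcal K$-linear combination of proper divisors of $\xi$. By induction on the degree, each $\xi$ is a $\mathcal K$-linear combination of path sums $[s_*\to u]$. Since $t\in\mathcal K$, each $f_j$ is a sum, with repetitions allowed, of terms

$$\pm(\text{a product of multipliers})\cdot[s_*\to u]. \tag{2}$$

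### Step 2: coefficients

The *inputs* are $s_*$ and the nodes added in this step. A *signal* is a path sum $[s\to v]$, where $s$ is an input and $v\ne s_*$ is a node from Step 1.

Given a signal $Z$ and a multiplier $\gamma$, we add a new input $s$ and obtain a signal $\widetilde Z\equiv-\gamma Z$. There are three cases.

- **$\gamma=[p\to q]$.** This covers calibration weights, the readings (1), and $\gamma=1$, for which we take $p=q=s_0$. Add an auxiliary edge $s\to p$ of weight $w$, with record $Z+[s\to p]=Z+w$. Take $\widetilde Z=[s\to q]=\gamma w$.

- **$\gamma=c^{-1}$, where $c$ is the weight of a calibration edge $p\to q$.** Add an auxiliary edge $s\to p$ of weight $w$, with record $Z+[s\to q]=Z+cw$. Take $\widetilde Z=[s\to p]=w$.

- **$\gamma=\ell_i$.** Add auxiliary edges $s\to\nu_{3-i}$ and $s\to\nu_i$, of weights $w$ and $\tilde w$. Their records are $Z+w$ and $\tilde w-\ell_iw$. The second record is the reading at $(\nu_i,s)$, which we select. Take $\widetilde Z=\tilde w$.

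Since $s$ has no incoming edge, existing path sums do not change.

Apply these operations to each term (2), using $\gamma=1$ to correct the sign. We obtain sums of signals $\Sigma_1,\dots,\Sigma_m$ with

$$\Sigma_j\equiv f_j(t,x). \tag{3}$$

Every record so far is either a selected reading or a sum of two signals. The latter sums and the $\Sigma_j$ are the *required sums*.

### Step 3: sums

Add nodes $\sigma,\tau$ and a wire $\sigma\to s$ for every input $s$. For every node $v\ne s_*$ from Step 1, add a node $\bar v$ and wires $v\to\bar v\to\tau$.

For each required sum $\Sigma$, add a node $\omega$ and a wire $\omega\to\tau$. For each occurrence in $\Sigma$ of a signal $Z=[s\to v]$, add new nodes $a,b,o$ and wires

$$\sigma\to b,\qquad a\to o,\qquad \bar v\to o.$$

Also add the following auxiliary edges, and select their records.

| Edge | Weight | Record |
|---|---|---|
| $s\to a$ | $w_1$ | $[s\to o]=Z+w_1$ |
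| $b\to a$ | $w_2$ | $[\sigma\to a]=w_1+w_2$ |
| $b\to\bar v$ | $w_3$ | $[b\to o]=w_2+w_3$ |
| $b\to\omega$ | $w_4$ | $[b\to\tau]=w_3+w_4$ |

To check the last column, note that $o$ and $\tau$ are sinks. The in-neighbours of $a$ are $s,b$, and those of $o$ are $a,\bar v$. Each input and each node of type $b$ has $\sigma$ as its only in-neighbour.

The graph remains acyclic. No new path joins two old nodes, because every new edge into an old node leaves the source $\sigma$.

Finally, select the reading $[\sigma\to\omega]$. It is the sum of the weights $w_4$ belonging to $\Sigma$. Each difference $w_4-Z$ is an alternating sum of the four records in the table. Hence, given those records, $[\sigma\to\omega]$ and $\Sigma$ determine each other. Together with (3), this proves:

> **(∗)** Two weightings have the same $\ell_1,\ell_2$ and selected readings if and only if they have the same calibration weights, the same records, and the same value of $f(t,x)$.

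### Step 4: unknown weights on the wires

Ignoring directions, the wires form a tree. Indeed, they consist of a star centred at $\sigma$, a disjoint tree containing $\tau$, and the single wire $s_*\to s_0$ joining the two.

Each wire is the only directed path between its endpoints, and no wire ends at $\nu_1$ or $\nu_2$. Give the wires arbitrary nonzero weights. These weights are readings, and we select them.

Since the wires form a tree, there are Laurent monomials $\lambda_v$ in their weights such that $\lambda_qA_{qp}\lambda_p^{-1}=1$ for every wire $p\to q$. Conjugate $A$ and $L$ by $\operatorname{diag}(\lambda_v)$. This restores weight $1$ on the wires and preserves $\ell_1\ell_2$. It multiplies every other weight, each $\ell_i$, and every reading by a Laurent monomial in the wire weights.

From now on, $x$ and the records are computed from the conjugated weights. Statement (∗) remains true, with equality of the wire weights added to its second condition.

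### Step 5: hiding the other readings

Order the nodes of $H$ topologically, with $\nu_2$ immediately after $\nu_1$. This is possible because their only ancestors are inputs and $\sigma$. Let $\Omega$ be the set of positions $(q,p)$ of selected readings. All these positions satisfy $q>p$.

For every node $v$ of $H$, the network $\mathcal N(f)$ has an excited node $v^-$ and a measured node $v^+$. Its edges are:

- $v^-\to v^+$ for every $v$, and $p^-\to q^+$ for every edge $p\to q$ of $H$;
- the two edges between $\nu_1^-$ and $\nu_2^-$;
- a *mask* $p^+\to q^-$ for every $q>p$ with $(q,p)\notin\Omega\cup\{(\nu_2,\nu_1)\}$.

Order these nodes as in $H$, with $v^+$ immediately after $v^-$. The only backward edge is $\nu_2^-\to\nu_1^-$. Since $\nu_1^+\to\nu_2^-$ is absent, the only directed cycle is $\nu_1^-\rightleftarrows\nu_2^-$.

With the excited nodes listed first, a model and its data have the form

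$$G=\begin{pmatrix}L&K\\ S&0\end{pmatrix},\qquad M=S(I-L-KS)^{-1},$$

where $S$ is lower triangular and $K$ contains the masks. Let $\Delta$ be the diagonal part of $S$. Then $M$ is invertible if and only if $\Delta$ is. In that case write $S=\Delta(I-A)$. This defines weights $A_{qp}=-S_{qp}/\Delta_{qq}$ on $H$, and

$$M^{-1}=(I-L)\,T\,\Delta^{-1}-K. \tag{4}$$

(Inverting $M$ is also the starting point of the example in [10].)

Let $U$ consist of the edges $v^-\to v^+$ and the edges coming from wires and calibration edges. The entries of (4) are as follows.

- The diagonal entries are $\Delta_{vv}^{-1}$.
- The entries at $(\nu_1,\nu_2)$ and $(\nu_2,\nu_1)$ are $-\ell_1$ and $-\ell_2$, each divided by an entry of $\Delta$.
- The entries on $\Omega$ are the selected readings, each divided by an entry of $\Delta$.
- Every other entry below the diagonal is $-K_{qp}$ plus a polynomial over $\Lambda$ in modules that are not masks.
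- All remaining entries vanish.

Let $h$ list the records in order of creation, followed by the entries of the fourth kind. Properties 1 and 2 hold by construction.

Suppose that $M(G')=M(G)$ and that $G$ is nonzero on $U$. Then $M(G')$ is invertible, so (4) applies to $G'$ too. Comparing diagonals gives $\Delta'=\Delta$. The readings of wires and calibration edges then give $G'|_U=G|_U$. Both directions of property 3 now follow from (∗) and the list above.

If $f$ does not involve $t$, omit $\nu_1,\nu_2$ and $L$. The network is then acyclic and $M$ is lower triangular. We selected one reading for each non-main edge of $H$ and one for each $f_j$. So, if $H$ has $N$ nodes,

$$|E|=N+|E(H)|+\binom N2-|\Omega|\ \ge\ \binom{N+1}2+n-m.$$

This gives the stated bound on the number of nonzero entries of $M$.

For bounded degree, each monomial produces a bounded number of terms (2), each of bounded length. This gives the time bound and completes the proof of Theorem 5. ∎

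## 3. Equations in rational functions

### 3.1 A polynomial that is almost injective

The degree of a nonzero rational function is its number of poles on $\mathbb P^1(\mathbb C)$, counted with multiplicity. It equals the number of zeros. Put $\deg 0=0$. The degree of a sum, product or quotient is at most the sum of the degrees, and $\deg u^n=n\deg u$.

**Lemma 6.** Let $u,v\in\mathbb C(z)$, let $n\ge5$, and suppose that $w=v^n(u^n\pm1)\ne0$. Then $(n-4)\deg u\le2\deg w$.

*Proof.* We may assume that $d=\deg u>0$. The zeros of $u^n\pm1$ are the preimages under $u$ of $n$ distinct points. Their multiplicities are the ramification indices $e$ of $u$, and they sum to $nd$.

By Riemann–Hurwitz, the multiple zeros contribute at most $2\sum(e-1)\le 4d-4$ to this sum. So there are at least $(n-4)d$ simple zeros. At each of them the order of $w$ is $1$ modulo $n$, so each is a zero or pole of $w$. There are at most $2\deg w$ such points. ∎

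Define

$$\Phi(a,b)=a+\big(b^6(a^6+1)\big)^{10}.$$

Note that $\Phi(a,0)=a$. Away from $b=0$, the behaviour is very different. The next lemma is in the spirit of Cornelissen's polynomial injections over function fields [14].

**Lemma 7.** Let $a,b,a',b'\in\mathbb R(z)$, with $a$ nonconstant and $bb'\ne0$. If $\Phi(a,b)=\Phi(a',b')$, then $a'=a$ and $b'=\pm b$.

*Proof.* Put $P=b^6(a^6+1)$ and define $P'$ likewise. Both are nonzero, since the coefficients are real. Lemma 6 gives $\deg a\le\deg P$ and $\deg a'\le\deg P'$.

Suppose that $\delta=a'-a\neq0$. With $u=P/P'$ we have $\delta=(P')^{10}(u^{10}-1)$. Lemma 6 gives $\deg u\le\frac13\deg\delta$. Hence

$$\deg P'\le\tfrac1{10}\deg\delta+\deg u\le\tfrac{13}{30}\deg\delta.$$

By symmetry, the same bound holds for $P$. Thus

$$\deg\delta\le\deg a+\deg a'\le\tfrac{26}{30}\deg\delta.$$

So $\deg\delta=0$, and then $\deg a\le\deg P=0$, a contradiction. Therefore $a'=a$. It follows that $(b')^{60}=b^{60}$, so $b'=\pm b$. ∎

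### 3.2 Integers from an elliptic curve

Put $F(t)=t^3+t^2+t$ and consider the equation

$$F(X)=F(t)\,Y^2. \tag{5}$$

The following lemma is a form of Denef's construction [15].

**Lemma 8.** If $X,Y\in\mathbb R(t)$ solve (5) and $Y$ is regular at $0$, then $Y(0)\in\mathbb Z$. Every integer is obtained from a solution in which both $X$ and $Y$ are regular at $0$.

*Proof.* Let $\mathcal E$ be the elliptic curve $s^2=F(t)$, with origin $O=(0,0)$. Negation is $s\mapsto-s$. Its $j$-invariant is $2048/3$, which is not an algebraic integer. So $\mathcal E$ has no complex multiplication, and every morphism $\mathcal E\to\mathcal E$ is multiplication by an integer $n$ followed by a translation. Such a morphism pulls $dt/s$ back to $n\,dt/s$.

A solution with $Y\ne0$ defines the morphism $(t,s)\mapsto(X(t),sY(t))$. Therefore

$$dX/dt=nY\quad\text{for some }n\in\mathbb Z.$$

Suppose that $Y$ is regular at $0$. By (5), $X$ is regular there and $X(0)$ is a real root of $F$, so $X(0)=0$. Differentiating (5) at $0$ gives $nY(0)=Y(0)^2$. Hence $Y(0)\in\{0,n\}$.

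Conversely, let $n\ne0$. Multiplication by $n$ is defined over $\mathbb Q$ and commutes with negation, so it has the form $(X(t),sY(t))$. It fixes $O$ and is unramified, so $X$ has a simple zero at $0$. Thus $Y=n^{-1}dX/dt$ is regular and nonzero at $0$, which forces $Y(0)=n$. For $n=0$, take $X=Y=0$. ∎

In a network, $t$ is itself a rational function of $z$, over which we have no control. We must show that passing from $\mathbb R(t)$ to $\mathbb R(z)$ usually creates no new solutions.

**Lemma 9.** There is a countable set $\Xi\subset\mathbb C\setminus\{0\}$ with the following property. Suppose that $t\in\mathbb R(z)$ has a simple pole and no critical value in $\Xi$. Then every solution $X,Y\in\mathbb R(z)$ of (5) lies in the subfield $\mathbb R(t)$.

*Proof.* The surface (5), with coordinates $(t,X,Y)$, is birational to $(\mathcal E\times\mathcal E)/\{\pm1\}$. Hence it is birational to a Kummer K3 surface. A complex K3 surface is not uniruled, and so contains only countably many rational curves [16, Chapter 13]. The same is therefore true of (5).

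For each such curve on which $t$ is nonconstant, choose a birational parametrisation by $\mathbb P^1$. Let $\phi:\mathbb P^1\to\mathbb P^1$ be its $t$-coordinate. Let $\Xi$ consist of the finite nonzero critical values of all these maps $\phi$.

By Lüroth's theorem, a solution $(t(z),X(z),Y(z))$ traces one of these curves. It factors through the chosen parametrisation, so $t=\phi\circ\psi$ for a nonconstant rational map $\psi$.

Every critical value of $\phi$ is a critical value of $t$. Hence $\phi$ is unramified over $\mathbb C\setminus\{0\}$, and in a suitable source coordinate $\phi(u)=u^d$. Then $d$ divides the order of every pole of $t$, so $d=1$. Thus $X,Y\in\mathbb C(t)$. Since $t,X,Y$ have real coefficients as functions of $z$, we get $X,Y\in\mathbb R(t)$. ∎

Call $t\in\mathbb R(z)$ *general* if it has a simple pole, has no critical value in $\Xi$, and has a zero in $\mathbb R\cup\{\infty\}$.

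**Lemma 10.** From $D\in\mathbb Z[c_1,\dots,c_k]$ one can compute a sum of squares $\Theta\in\mathbb Z[t,y_1,\dots,y_l]$ with the following properties.

1. If $D$ has an integer zero, then $\Theta(t,y^*(t))=0$ for some $y^*\in\mathbb R(t)^l$ that is regular at $0$ and has constant first coordinate.
2. If $D$ has no integer zero and $t\in\mathbb R(z)$ is general, then $\Theta(t,y)\ne0$ for all $y\in\mathbb R(z)^l$.

*Proof.* Consider the system

$$
\begin{aligned}
D(c_1,\dots,c_k)&=0,\\
c_i^3+v_i^3&=1 &&(0\le i\le k),\\
F(X_i)&=F(t)Y_i^2 &&(1\le i\le k),\\
c_0^2t^2(1+W_i^2)-W_i^2&=p_i^2+q_i^2 &&(1\le i\le k),
\end{aligned}
$$

where $W_i$ abbreviates $Y_i-c_i$. Let $y$ list all the unknowns other than $t$, starting with $c_0$. Let $\Theta$ be the sum of the squared differences of the two sides. Over a field of real rational functions, $\Theta=0$ is equivalent to the system.

(1) Let $(c_1,\dots,c_k)$ be an integer zero. By Lemma 8, choose $X_i,Y_i$ regular at $0$ with $W_i(0)=0$. The functions

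$$\frac{W_i^2}{t^2(1+W_i^2)}$$

are bounded near $0$ and are at most $t^{-2}$ elsewhere on $\mathbb R$. Choose a real constant $c_0$ such that $c_0^2$ bounds them all.

The left sides of the last equations are then nonnegative on $\mathbb R$. So each is a sum of two squares $p_i^2+q_i^2$ in $\mathbb R(t)$. This sum is bounded near $0$, so $p_i,q_i$ are regular there. Finally, let $v_i$ be the real cube root of $1-c_i^3$.

(2) Suppose that $t$ is general and that the system has a solution in $\mathbb R(z)$. The Fermat cubic has genus one, so all $c_i$ are real constants. For real $z$ away from poles, the last equations give

$$W_i^2(1-c_0^2t^2)\le c_0^2t^2.$$

Let $z$ tend to a zero of $t$ in $\mathbb R\cup\{\infty\}$. Then $Y_i\to c_i$. By Lemma 9, $X_i$ and $Y_i$ are rational functions of $t$. As such a function, $Y_i$ is therefore regular at $0$, with value $c_i$. Lemma 8 gives $c_i\in\mathbb Z$ for $1\le i\le k$. So $D$ has an integer zero. ∎

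## 4. Undecidability

### The network

Take $\Theta$ from Lemma 10. Define $b_0=\Theta$ and, for $1\le i\le l$,

$$b_{2i-1}=\Theta\cdot(1+y_i^2),\qquad b_{2i}=\Theta\cdot\big(1+(1+y_i)^2\big).$$

With variables $x=(a_0,\dots,a_{2l},y_1,\dots,y_l)$, put

$$f_j(t,x)=\Phi\big(a_j,b_j(t,y)\big)\qquad(0\le j\le2l).$$

Let $\mathcal N_D=\mathcal N(f)$.

Call a coefficient vector *separated* if each module $G_e$ has $d_e$ simple nonzero poles, none of which is a zero or pole of another module. This amounts to the nonvanishing of finitely many constant terms, discriminants and resultants. In every order pattern, the separated vectors therefore form an open set of full measure.

For a separated vector, every module is nonzero and $t$ has a simple pole. Every $x_i=\mu_ig_i$ is nonconstant, because $\mu_i$ is a signed Laurent monomial in other modules.

### Case 1: $D$ has no integer zero

Fix an order pattern. We first show that $t$ is general for almost every coefficient vector.

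Since $E_0$ meets the cycle, $t(\infty)=0$. Multiplying the numerator of $g_{n+1}$ by $\kappa>0$ multiplies the critical values of $t$ by $\kappa$. So on each such ray, only countably many values of $\kappa$ give a critical value in $\Xi$. The exceptional set is a countable union of semialgebraic sets, hence measurable. By Fubini's theorem in polar coordinates, it has measure zero.

Now let $G$ be separated with $t$ general. Let $G'$ be any model over $\mathbb R(z)$ with $M(G')=M(G)$. By Theorem 5, the two models agree on $U$ and have the same $h$. Hence they have the same $t$, and

$$\Phi\big(a_j,b_j(t,y)\big)=\Phi\big(a_j',b_j(t,y')\big)\quad\text{for all }j.$$

By Lemma 10, all $b_j(t,y)$ and $b_j(t,y')$ are nonzero. Lemma 7 gives $a'_j=a_j$ and $b_j(t,y')=\pm b_j(t,y)$. Both functions are nonnegative on the real axis, so the sign is $+$.

Dividing by $b_0$ gives $(y_i')^2=y_i^2$ and $(1+y_i')^2=(1+y_i)^2$. Thus $y'=y$. All coordinates agree, so $G'=G$. The network is generically identifiable.

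### Case 2: $D$ has an integer zero

Take $y^*$ from Lemma 10. Choose $0<\varepsilon<1$ such that $y^*$ has no pole in the complex disc $|t|\le\varepsilon$.

**Claim.** Suppose that a model $G$ has all modules in $\mathcal A$, that those on $U$ are units of $\mathcal A$, that $\sup_{|z|\ge1}|t(z)|<\varepsilon$, and that $y_1$ is nonconstant. Then $G$ has a competitor with all modules in $\mathcal A$ and with the same two modules on the cycle.

*Proof.* Keep $G|_U$ and $h$, and set

$$y'=y^*(t(z)),\qquad a'_j=f_j(t,x).$$

These functions lie in $\mathcal A$. By triangularity, they define modules $G'_e\in\mathcal A$. The cycle modules are unchanged, since $Q_1=Q_2=0$. There is only one cycle, so

$$\det(I-G')=\det(I-G)=1-t,$$

which is a unit of $\mathcal A$.

Since $b_j(t,y')=0$, we have $f_j(t,x')=a'_j=f_j(t,x)$. Hence $M(G')=M(G)$. Finally, $G'\ne G$, because $y'_1$ is constant. ∎

It remains to find an open set of models for which both the model and its competitor are admissible.

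Choose an edge $e_*\in E_0$ on the cycle. Choose $\rho:V\to\mathbb Z$ strictly increasing along all other edges. Then $\rho$ decreases along $e_*$. Take an order pattern with

$$d_e-k_e=\rho(q)-\rho(p)\qquad\text{for every }e=(p\to q)\ne e_*.$$

Consider the coefficient vector with all denominators $z^{d_e}$, numerator $0$ on $e_*$, and numerators $z^{k_e}$ elsewhere. For a separated vector sufficiently close to it, put

$$\widehat G_{qp}=z^{\rho(q)-\rho(p)}G_{qp}.$$

This is conjugation by a diagonal matrix, so it preserves $t$ and equality of data.

For $e\ne e_*$, the function $\widehat G_e$ is biproper with all zeros and poles near $0$, so it is a unit of $\mathcal A$. Also $\widehat G_{e_*}\in\mathcal A$, and $\sup_{|z|\ge1}|t|<\varepsilon$. The coordinate $y_1$ has only been multiplied by a power of $z$, so it still has a nonzero pole. Thus the Claim applies to $\widehat G$.

Undoing the conjugation gives a competitor $G'$ of $G$. Its modules are stable and strictly proper: $G'_{e_*}=G_{e_*}$, and every other module is a negative power of $z$ times an element of $\mathcal A$. Both networks are stable because $1-t$ is a unit of $\mathcal A$.

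So a nonempty open set of coefficient vectors gives admissible, non-identifiable models. This proves Theorem 1. ∎

**Remark.** The undecidability does not come from quantifying over order patterns. If $E_0=\{e_*\}$, Case 2 also works with $\rho=0$. The equivalence in Theorem 1 then holds separately for every pattern that has $k_e=d_e$ for all $e\ne e_*$.

### Proof of Corollary 2

We use the scaling obstruction behind the necessary condition of [4]. Suppose that a non-isolated node is neither excited nor measured. Doubling its incoming modules and halving its outgoing modules preserves the data and admissibility. So the network is not generically identifiable.

The graph of $\mathcal N_D$ has no isolated nodes. Hence every successful excitation set contains $V\setminus C$. The minimum size therefore equals $|V\setminus C|$ exactly when $\mathcal N_D$ is generically identifiable. ∎

### Proof of Proposition 4

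Apply the acyclic form of Theorem 5 to

$$f(a_1,a_2,y)=\big(\Phi(a_1,1+y^2),\ \Phi(a_2,1+(1+y)^2)\big).$$

As in Case 1, Lemma 7 shows that no separated model has a competitor over $\mathbb R(z)$. Here $n=3$ and $m=2$, so $M$ has at most $|E|-1$ nonzero entries. ∎

## 5. Proof of Theorem 3

Throughout, we use the acyclic form of Theorem 5. All maps below have bounded degree and polynomially bounded coefficients, so the reductions take polynomial time.

**(a)** Real solvability of systems of equations $x_i=1$, $x_i+x_j=x_k$, $x_ix_j=x_k$ is complete for the existential theory of the reals (see [17]). Summing squares gives a single quartic $p$. Replace each variable by a difference of two new variables. Then, if $p$ has a real zero, it has one with no zero coordinate. Put

$$f(x,s)=\big(x,\ s\,p(x)\big).$$

If $p$ has no real zero, then it has no zero over $\mathbb R(z)$, as one sees by evaluating at a real $z$. So $f$ is injective over $\mathbb R(z)$, and $M$ is injective on models with nonzero modules.

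Suppose instead that $p(x^0)=0$, with all $x_i^0\ne0$. Set the modules on $U$ equal to $1$. Consider the constant models with coordinates $(x^0,1,h)$ and $(x^0,2,h)$. By triangularity, we can choose real $h_1,h_2,\dots$ in turn so that all modules of both models are nonzero. These models are distinct and admissible, and they have the same data. This proves hardness.

For membership, take two distinct models with nonzero modules and equal data. Evaluating at a suitable real $z$ gives such a pair of constant models, and these are admissible. The existence of a constant pair is an existential sentence of polynomial size, once the entries of the two inverse matrices are introduced as variables.

**(b)** Given a graph $\Gamma$ and an integer $1\le k\le |V(\Gamma)|$, put

$$p(x)=(k-1)\Big(\sum_i x_i^2\Big)^2-2k\sum_{\{i,j\}\in E(\Gamma)}x_i^2x_j^2.$$

By the Motzkin–Straus theorem [18], the maximum of $\sum_{\{i,j\}\in E(\Gamma)}u_iu_j$ on the standard simplex is $\frac12(1-1/\omega(\Gamma))$, where $\omega(\Gamma)$ is the clique number. So $p\ge0$ everywhere if and only if $\omega(\Gamma)\le k$. This condition is coNP-hard. Take

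$$f(x,s)=\big(x,\ s^3+p(x)s\big).$$

If $p\ge0$, then $f$ is injective over $\mathbb R$, and hence over $\mathbb R(z)$. So every admissible model that is nonzero on $U$ is identifiable.

Otherwise, the open set $3s^2+4p(x)<0$ is nonempty. On it, the equation $(s')^2+ss'+s^2+p(x)=0$ has two distinct real roots. At least one of them gives $s'\ne s$ with $f(x,s')=f(x,s)$. So a nonempty open set of constant models has constant competitors.

**(c)** A model is locally identifiable if it is isolated among the models with the same data. Given a square matrix $R(x)$ of affine forms, take

$$f(x,y)=\big(x,\ R(x)y\big).$$

If $\det R\not\equiv0$, almost every point is alone in its fibre. If $\det R\equiv0$, every nonempty fibre is an affine space of positive dimension. By Theorem 5, this reduces Edmonds' problem to generic local identifiability.

Conversely, the rank test of [8] says that generic local identifiability holds exactly when, for generic $G$, the map

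$$Z\longmapsto\big((I-G)^{-1}Z(I-G)^{-1}\big)_{C,B}$$

is injective on matrices $Z$ supported on the edges. Equivalently, the linear system

$$Z_1(I-G)=Z,\qquad (I-G)Z_2=Z_1,\qquad (Z_2)_{C,B}=0$$

has only the zero solution $(Z,Z_1,Z_2)$.

The coefficient matrix of this system has polynomial size and entries $0,\pm1,\pm G_e$. If it has more columns than rows, the answer is no. Otherwise, make it square by appending columns of new indeterminates. The resulting determinant is nonzero exactly when the original matrix has full generic column rank.

**(d)** Let $\Gamma$ have $k$ vertices. The variables are the coefficients of $k$ linear forms $\xi_1,\dots,\xi_k$ on $\mathbb C^k$. Let $f$ list the coefficients of the three forms

$$\sum_i\xi_i,\qquad \sum_i\xi_i^3,\qquad \sum_{\{i,j\}\in E(\Gamma)}\xi_i\xi_j.$$

Suppose that the $\xi_i$ are linearly independent and that $f(\xi')=f(\xi)$. The Hessian determinant of the cubic form is $6^k\det(\xi)^2\prod_i\xi_i$. Unique factorisation gives $\xi_i'=\lambda_i\xi_{\pi(i)}$ for a permutation $\pi$ and scalars $\lambda_i$.

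The linear form forces every $\lambda_i=1$. The quadratic form then forces $\pi\in\operatorname{Aut}\Gamma$. Conversely, each automorphism gives a different point of the fibre. So the fibre has exactly $|\operatorname{Aut}\Gamma|$ points, and Theorem 5 transfers this to the network. ∎
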